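# Necessary and sufficient conditions for Gumbel confidence bands in multivariate inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal deviation of a deconvolution kernel estimator with bandwidth $h$ in a $d$-dimensional inverse regression model. For errors with $E\varepsilon^2\log(1+|\varepsilon|)<\infty$, we give three explicit conditions that are necessary and sufficient for the classical Gumbel limit. The equivalence holds whenever the number $N$ of observations per bandwidth cube is of larger order than $\log^2(1/h)$ and $\log^{d/2}(1/h)$. It yields the exact bandwidth threshold under $r$ moments, including its logarithmic factor. For errors with exponential moments, a corrected centring gives a Gumbel limit in the whole range $N/\log(1/h)\to\infty$.

**Keywords:** confidence bands; deconvolution; extreme values; large deviations; multivariate regression.

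## 1. Introduction

### 1.1. Inverse regression models

An imaging device records a blurred and noisy copy of its object. This is commonly described by the model
$$Y=(f*\psi)(\mathbf x)+\varepsilon ,$$
where the point spread function $\psi$ is known. A uniform confidence band for $f$ rests on the law of the largest deviation of a kernel estimator from its mean. For Gaussian errors this law is asymptotically of Gumbel type. We ask for which error laws and which bandwidths the same limit holds.

### 1.2. Confidence bands

Limit theorems of this kind go back to Bickel and Rosenblatt [4]. Birke, Bissantz and Holzmann [5] treated inverse regression on the line. Proksch, Bissantz and Dette [15, Theorem 1] treated a $d$-dimensional grid of spacing $1/(na_n)$. Besides a fourth moment, they assume $E|\varepsilon|^r<\infty$ and
$$(na_n)^{\delta}h^d/\log n\to\infty\quad\text{for some }\delta\in(0,1]\text{ with }\delta<d(1-2/r). \tag{1.1}$$

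Later work replaced strong approximation by a direct comparison of maxima. This method is due to Chernozhukov, Chetverikov and Kato [7] and was applied to inverse regression by Proksch, Werner and Munk [16]. The strongest general bounds known to us are those of Chernozhukov, Chetverikov, Kato and Koike [8]. Write $N=(na_nh)^d$. Up to further logarithmic factors, their bounds correspond to $N\gg\log^3(1/h)$ for bounded errors and to $N\gg(na_n)^{2d/r}$ under $r$ moments. The lower bounds in [8], and those of Kock and Preinerstorfer [10], concern the worst case in a class of arrays.

For independent block sums, Mikosch and Yslas [12] reduce Gumbel convergence to large deviation probabilities and give sufficient block lengths for several types of tails. Kabluchko and Wang [9] show how cumulants govern a multiscale scan with light tails. We know of no earlier necessary and sufficient criterion for a kernel estimator with a given error law.

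Theorem 1 provides such a criterion. It implies that the Gumbel limit holds for all errors with $r>2$ moments if and only if
$$\liminf_{n\to\infty}\,(na_n)^{d(1-2/r)}\,h^d\log(1/h)>0 . \tag{1.2}$$
In contrast to (1.1), the exponent is not capped at one, the endpoint is attained, and the logarithm works in our favour. Theorem 2 treats light tails down to $N\gg\log(1/h)$, where Gaussian approximation can fail.

Two restrictions remain. For $d\ge5$, sufficiency needs $N\ge c\log^{d/2}(1/h)$. We also give no criterion when $N=O(\log^2(1/h))$ and the errors have kurtosis at most three, no effective skewness and no exponential moment. Proposition 1 shows that our conditions are not necessary there. Neither restriction affects a bandwidth for which the band in an ill-posed problem has bounded width.

The proofs use Cramér's tilting method (see [14], and [2] for weighted sums). Chan and Lai [6] earlier used moderate deviations for maxima of nearly Gaussian fields. The separation of collective and single-jump deviations is classical [13].

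Section 2 contains the assumptions, and Sections 3 and 4 the results. Section 5 proves them from six lemmas, which are proved in Section 6.

## 2. Notation and assumptions

### 2.1. Model and notation

We observe
$$Y_k=(f*\psi)(\mathbf x_k)+\varepsilon_k,\qquad \mathbf x_k=\frac{k}{na_n},\qquad k\in\{-n,\dots,n\}^d .$$
Put $T=1/h$, $m=na_nh$ and $N=m^d$. The estimator of [15] is
$$\hat f_n(\mathbf x)=\frac1{(2\pi)^dN}\sum_kY_kK_n\Big(\frac{\mathbf x-\mathbf x_k}h\Big),\qquad K_n(v)=\frac1{(2\pi)^{d/2}}\int\frac{\chi_0(\omega)e^{i\omega\cdot v}}{\mathcal F\psi(\omega/h)}\,d\omega .$$
Here $\mathcal F$ is the unitary Fourier transform and $\chi_0$ is a smooth spectral window supported in $[-1,1]^d$.

Let $\sigma^2=E\varepsilon^2$, $H_n=K_n/\|K_n\|_2$, $v_k=k/m$ and $\xi_k=\varepsilon_k/(\sigma\sqrt N)$. Define
$$X(t)=\sum_kH_n(t-v_k)\,\xi_k,\qquad M_n=\sup_{t\in[0,T]^d}|X(t)| .$$
Then $\sup_{[0,1]^d}|\hat f_n-E\hat f_n|=\sigma_nM_n$, where $\sigma_n=(2\pi)^{-d}\sigma\|K_n\|_2N^{-1/2}$. Our results on $M_n$ hold for any kernels satisfying Assumption K below.

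### 2.2. Assumptions

**Assumption K.** The functions $H_n$ are real, $\|H_n\|_2=1$, and $H_n\to H$ in $L^2$. For some $\gamma>d$ and every multi-index $\alpha$,
$$\sup_n\int(1+|v|)^\gamma|\partial^\alpha H_n(v)|^2\,dv<\infty .$$

**Assumption D.** We have $h\to0$, $a_n\le1/2$ and $N/\log(1/h)\to\infty$.

**Assumption E.** The errors are i.i.d. and centred, $\sigma>0$, and $E\varepsilon^2\log(1+|\varepsilon|)<\infty$.

If the spectra of the $H_n$ lie in a fixed cube, the bound for $\alpha=0$ implies the others. Under Assumption K, $H_n\to H$ uniformly with all derivatives.

Put $\kappa_n=\|H_n\|_\infty$ and $\Sigma=\int\nabla H\,\nabla H^{\top}$, and let
$$u=u_n=\sqrt{2\log C_n}+\frac{(d-1)\log(2\log C_n)}{2\sqrt{2\log C_n}},\qquad C_n=\frac{(\det\Sigma)^{1/2}\,T^d}{(2\pi)^{(d+1)/2}} .$$
Thus $u^2\sim2d\log(1/h)$. The statement under study is
$$P(M_n\le u+x/u)\to\exp(-2e^{-x})\quad\text{for all }x\in\mathbb R. \tag{G}$$
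The matrix printed in [15] has an extra factor $(2\pi)^{2d}$, which must be omitted for a field of unit variance.

**Remark 1.** The kernels of [15] are covered. Assumption B there gives $h^\beta K_n=K_n^0+\rho_n$, where $K_n^0$ is the limit kernel $K$ plus the terms of the expansion that depend on $n$ only through powers of $h$. We may take both parts real and band-limited, by taking real parts and convolving with a suitable Schwartz function.

By B1–B3 of [15], $K_n^0/\|K_n^0\|_2$ satisfies Assumption K, $\|K_n^0-K\|_2=o(u^{-2})$, and
$$\epsilon_n:=\|\rho_n\|_\infty+\|\nabla\rho_n\|_\infty=o\big((a_nh)^{d/2}/\log n\big).$$
Symmetrization and Dudley's entropy bound [11] give
$$E\sup_{[0,T]^d}\Big|\sum_k\rho_n(t-v_k)\xi_k\Big|\le Cu\,\epsilon_n\Big(\sum_kE\xi_k^2\Big)^{1/2}=o(1/u).$$
So the remainder $\rho_n$ does not affect (G).

## 3. Asymptotic confidence regions

The limit (G) can fail in two ways. Many small errors may add up in a non-Gaussian manner, or one large error may lift the field above $u$.

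To measure the second effect, let $y>0$ and $z(y)=\max(1,u-\kappa_ny)$. Tile $\mathbb R^d$ by the closed cubes $Q$ of the lattice $z(y)^{-1}\mathbb Z^d$, and put $\kappa_Q=\max_Q|H_n|$. Let $\mathcal Q(y)$ be the set of cubes with $\kappa_Q\ge\kappa_n/2$. With $\bar\Phi$ the standard normal tail, define
$$\Pi_n(y)=\sum_{Q\in\mathcal Q(y)}\bar\Phi(u-y\kappa_Q).$$
Our three conditions are
$$N\,E\big[(u\xi)^3;\,|u\xi|\le1\big]\int H_n^3\to0, \tag{C1}$$
$$N\,E\big[(u\xi)^4;\,|u\xi|\le1\big]\to0, \tag{C2}$$
$$J_n:=(na_n)^d\,E\big[\Pi_n(|\xi|);\,|u\xi|>1\big]\to0. \tag{C3}$$

**Theorem 1.** *Let Assumptions K, D and E hold.*

*(a) Conditions (C1)–(C3) imply (G). If $d\ge5$, assume in addition that $\liminf m/u>0$.*

*(b) Conversely, (G) implies (C1)–(C3), provided at least one of the following holds:*

- *(i) $N/\log^2(1/h)\to\infty$;*
- *(ii) $3\sigma^4<E\varepsilon^4\le\infty$;*
- *(iii) $E\varepsilon^4\le3\sigma^4$ and $E\varepsilon^3\int H^3\ne0$.*

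**Remark 2.** If $E\varepsilon^4<\infty$, then (C1) and (C2) together say that
$$u^4/N\to0\qquad\text{and}\qquad u^3N^{-1/2}E\varepsilon^3\int H_n^3\to0 .$$
Suppose all global maxima of $|H|$ are nondegenerate, as they are when $\mathcal FH\ge0$. Then $|H_n|$ falls off quadratically near its peaks, and summing over the cubes gives
$$\Pi_n(y)\asymp(1+u/y)^{d/2}\,\bar\Phi(u-\kappa_ny),\qquad y\ge1/u .$$

**Corollary 1.** *Let Assumptions K and D hold, and let $r>2$. Then (G) holds for every centred error law with $0<E|\varepsilon|^r<\infty$ if and only if (1.2) holds.*

Together with Remark 1, this contains Theorem 1 of [15]. For example, if $d=2$ and $r=8$, then (1.1) requires $h^2\gg\log n/(na_n)$. The true threshold is $h^2\ge c\,(na_n)^{-3/2}/\log(1/h)$.

**Corollary 2.** *Let Assumptions K and D hold, and let $\|K_n\|_2\asymp h^{-\beta}$ with $\beta>0$. Suppose that the errors are centred with $0<E|\varepsilon|^{2+d/\beta}<\infty$. Then (G) holds for every bandwidth with $\sigma_nu=O(1)$.*

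*If also $\sup_{[0,1]^d}|E\hat f_n-f|=o(\sigma_n/u)$, then the band*
$$\hat f_n\pm\sigma_n(u+x_\alpha/u),\qquad x_\alpha=-\log\big(-\tfrac12\log(1-\alpha)\big),$$
*covers $f$ on $[0,1]^d$ with probability tending to $1-\alpha$.*

In [15] one has $\beta>d/2$. Hence fewer than four moments suffice for every bandwidth that gives a band of bounded width.

## 4. Very small bandwidths

With light tails, a failure of (G) can be repaired by changing the centring. Let
$$\Lambda_n(\theta)=N\int\log Ee^{\theta H_n(v)\xi}\,dv,\qquad I_n(z)=\sup_\theta\{\theta z-\Lambda_n(\theta)\}.$$
Let $b_n>0$ solve
$$e^{-I_n(b_n)}+e^{-I_n(-b_n)}=2e^{-u^2/2}. \tag{4.1}$$

**Theorem 2.** *Let Assumptions K, D and E hold, and let $Ee^{c|\varepsilon|}<\infty$ for some $c>0$.*

*(a) For all $x$, $P(M_n\le b_n+x/u)\to\exp(-2e^{-x})$.*

*(b) Suppose that $\varepsilon$ is not Gaussian and $\|H_n-H\|_2=O(u^{-2})$. Let $k_j$ be the cumulants of $\varepsilon/\sigma$, and let $p$ be the least $j\ge3$ with $k_j\int H^j\ne0$. Then (G) holds if and only if*
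$$N/\{\log(1/h)\}^{p/(p-2)}\to\infty .$$

The exponent is $3$ when $E\varepsilon^3\int H^3\neq0$. It is $2$ for uniform or Laplace errors.

The proviso in Theorem 1(b) cannot be deleted, because the two mechanisms of failure can cancel each other.

**Proposition 1.** *Let Assumptions K and D hold with $u^4/N\to1$. There is a symmetric error law with $E\varepsilon^4=2\sigma^4$, and a subsequence, along which (G) holds while (C2) and (C3) both fail.*

## 5. Proofs of the main results

### 5.1. Notation and preliminaries

We take $\sigma=1$ and write $\kappa=\kappa_n$ and $\Pi=\Pi_n$. The letters $c,C$ denote positive constants, and all inequalities are meant for large $n$. For a field $Z$, let $M(Z)=\sup_{[0,T]^d}|Z|$. The definition of $u$ gives
$$c_\Sigma T^du^d\,\bar\Phi(u)\to1,\qquad c_\Sigma=(2\pi)^{-d/2}(\det\Sigma)^{1/2}. \tag{5.1}$$

The set $\{|H_n|\ge\kappa/2\}$ lies in a fixed ball and contains a ball of fixed radius. So $\mathcal Q(y)$ has $\asymp z^d$ elements, where $z=z(y)$, and
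$$\bar\Phi(u-\kappa y)\le\Pi(y)\le Cz^d\bar\Phi(u-\kappa y)\le C,\qquad \Pi(y)\ge cz^d\bar\Phi(u-\kappa y/2). \tag{5.2}$$
On a cube $Q$ of side $\delta$, multilinear interpolation gives
$$\sup_Q|g|\le\max_{\text{vertices of }Q}|g|+C\delta^2\|g\|_{C^2(Q)}. \tag{5.3}$$

Call a centred variable $\zeta$, whose law may depend on $n$, *regular* if
$$NE\zeta^2\to1\qquad\text{and}\qquad uN\,E|\zeta|^3e^{Cu|\zeta|}\to0\quad\text{for every }C .$$
Put $C_0=5/\|H\|_\infty$ and $R=u^{10}$. Let $\chi$ be a smooth cut-off that equals one on $\{|v|\le1/2\}$ and vanishes off the unit ball.

**Lemma 1.** *Each of (G) and (C3) implies*
$$NT^d\,P(|\xi|>C_0u)\to0. \tag{5.4}$$
*Under (5.4), we may condition the $\xi_k$ on $|\xi_k|\le C_0u$ and replace $H_n$ by $H_n\chi(\cdot/R)$. In a suitable coupling this changes $M_n$ by $o_P(1/u)$, and it does not affect (C1)–(C3). After these changes,*
$$|\xi|\le C_0u,\qquad NE\xi=O(T^{-d/2}),\qquad NE\xi^2=1+o(u^{-2}). \tag{5.5}$$
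*If $\xi$ is regular, the kernel may be replaced without any conditioning.*

From now on $H_n$ denotes the cut-off kernel, so $\|H_n\|_2^2=1+O(u^{-10})$, and sums run over $\mathbb Z^d$. Define
$$w_k(t)=H_n(t-v_k),\qquad w_k^*(t)=\max_{|\alpha|\le d+3}\ \max_{|s|_\infty\le1}|\partial^\alpha w_k(t+s)| .$$
For a family of weights $w=(w_k)$, put $\|w\|^2=N^{-1}\sum_k w_k^2$. For i.i.d. copies $\zeta_k$ of a regular $\zeta$, put
$$Z(t)=\sum_kw_k(t)\zeta_k,\qquad \ell(\theta)=\log Ee^{\theta\zeta},\qquad \Lambda(\theta)=N\int\ell(\theta H_n(v))\,dv .$$
Let $I$ be the Legendre transform of $\Lambda$, and let $E_\theta$ denote expectation under the exponentially tilted law.

**Lemma 2.** *The following hold uniformly in $s,t\in\mathbb R^d$, $\lambda\in\mathbb R$ and $|\theta|\le Cu$.*

*(a) $\max_kw_k^*(t)+N^{-1}\sum_kw_k^*(t)\le C$ and $\|w(t)\|\to1$.*

*(b) $\|w(s)-\lambda w(t)\|\ge c\,(|s-t|\wedge1+|1-\lambda|)$.*

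*(c) $N\ell''(\theta)\to1$ and $NE_\theta|\zeta-E_\theta\zeta|^3=o(1/u)$.*

*(d) $\sum_k\ell(\theta w_k(t))=\Lambda(\theta)+o(1)$, and the gradient of this sum in $t$ is $o(1)$.*

Call $w$ *admissible* if it has finite support, $\max_k|w_k|\le C$ and $c\le\|w\|\le C$. Let $S_w=\sum_k w_k\zeta_k$, and let $I_w$ be the Legendre transform of $\theta\mapsto\sum_k\ell(\theta w_k)$.

**Lemma 3.** *Let $w,w'$ be admissible.*

*(a) For $0\le z\le2u$, $P(S_w>z)\asymp(1+z)^{-1}e^{-I_w(z)}$.*

*(b) For $1\le z,z'\le2u$,*
$$P(S_w>z,\,S_{w'}>z')\le C\sqrt{P(S_w>z)P(S_{w'}>z')}\ \exp\Big(-cz^2\inf_{\lambda>0}\|w-\lambda w'\|^2\Big).$$

*(c) For a unit cube $Q$ and $0\le z\le2u$, $P(\|Z\|_{C^2(Q)}>Cz)\le Ce^{-z^2}$.*

We apply (b) mostly to $w=\pm w(s)$ and $w'=\pm w(t)$. By Lemma 2(b) and symmetry, the last factor is then at most $\exp\{-c(z\vee z')^2(|s-t|\wedge1)^2\}$. For opposite signs it is at most $\exp\{-c(z\vee z')^2\}$.

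**Lemma 4.** *Let $\zeta$ be regular, and let $b_n$ solve (4.1) with $I$ in place of $I_n$. Then $P(M(Z)\le b_n+x/u)\to\exp(-2e^{-x})$ for all $x$.*

By Lemma 2(c), $\Lambda''\to1$ uniformly on $[-Cu,Cu]$. Hence $b_n\sim u$, and $I'(z)\sim z$ for $|z|\asymp u$. So $M(Z)$ satisfies (G) if and only if
$$\tfrac12\big(e^{u^2/2-I(u)}+e^{u^2/2-I(-u)}\big)\to1. \tag{5.6}$$
Put $e(s)=\Lambda(su)-s^2u^2/2$, and define $s_\pm\to1$ by $\Lambda'(\pm s_\pm u)=\pm u$. Then
$$e(\pm s_\pm)+\tfrac12u^2(1-s_\pm)^2=\tfrac12u^2-I(\pm u)\le e(\pm1). \tag{5.7}$$

We next split a variable $\xi$ satisfying (5.5) at a level $\tau=A/u$. By dominated convergence, $\omega_n=NE[\xi^2\min(1,|u\xi|)]\to0$. We use either $A=1$ or
$$A=A_n=\min\big\{u,\sqrt{\log(1/\omega_n)}\big\}\to\infty .$$
Put $B_k=1\{|\xi_k|>\tau\}$, and say that there is a *jump* at $k$ if $B_k=1$. Define
$$\nu(dy)=NP(\xi\in dy,\,|\xi|>\tau),\qquad V=u^2\int y^2\,\nu(dy),\qquad \mu=E[\xi\mid B=0].$$
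Then $\nu(\mathbb R)\le V=o(u^2)$ and $uN|\mu|\le2V+o(1)$.

Let $\mathcal G=\sigma(B_k,B_k\xi_k:k\in\mathbb Z^d)$. Choose i.i.d. variables $\zeta_k$, independent of $\mathcal G$, with the law of $\xi-\mu$ given $B=0$, such that $\xi_k=\zeta_k+\mu$ whenever $B_k=0$. Then
$$|X(t)-Z(t)|\le U(t)+CN|\mu|,\qquad U(t)=\sum_kB_k|w_k(t)|(|\xi_k|+2\tau). \tag{5.8}$$
The field $U$ is independent of $Z$, and $EU(t)\le CV/u$. Evaluating (5.8) at a maximizer of $|Z|$ shows that
$$V\to0\quad\Longrightarrow\quad M(X)\ge M(Z)-o_P(1/u). \tag{5.9}$$

Finally, put $\varphi(y)=\min(|y|^3,y^4)$ and $e_4(y)=e^y-1-y-y^2/2-y^3/6$, so that $e_4\ge c\varphi$. Define
$$\Gamma_3=\tfrac16NE(u\zeta)^3\int H_n^3,\qquad \Gamma_4=NE\varphi(u\zeta),\qquad \Delta(s)=N\int Ee_4\big(suH_n(v)\zeta\big)\,dv .$$

**Lemma 5.** *The variable $\zeta$ is regular. Uniformly for bounded $s$,*
$$e(s)=-\frac{s^2}2V+s^3\Gamma_3+\Delta(s)-\frac{s^4u^4}{8N}\Big(\int H^4+o(1)\Big)+o(V)+o(1). \tag{5.10}$$
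*If $V\to0$, then $NE(u\zeta)^3=(1+o(1))NE[(u\xi)^3;B=0]+o(1)$. In that case $\Gamma_4\to0$ if and only if $NE[\varphi(u\xi);B=0]\to0$.*

Suppose that $A=1$, $V\to0$, and (C1) and (C2) hold. Then $\Gamma_3\to0$ and $\Gamma_4\to0$. Since $|u\zeta|\le2$, we also have $\Delta(s)+u^4/N\le C\Gamma_4$. So $e(s)\to0$ uniformly for bounded $s$, and Lemmas 2–4 give
$$M(Z)\text{ satisfies (G)},\qquad P(\pm Z(t)>z)\asymp\bar\Phi(z)\quad(0\le z\le2u). \tag{5.11}$$

### 5.2. Proof of Theorem 1(a)

Apply Lemma 1 and take $A=1$. Condition (C3) reads $T^d\int\Pi(|y|)\,\nu(dy)\to0$. Condition (C2) forces $N/u^4\to\infty$, so $m\ge cu$ holds for $d\le4$ as well.

Call a jump $y$ *large* if $\kappa|y|>u/2$. By (5.1) and (5.2), $T^d\Pi(y)\ge ce^{cuy}$ for $1/u<y\le C_0u$. For large jumps we even have $T^d\Pi(y)\ge e^{u^2/3}$. Therefore
$$\int e^{cu|y|}\,\nu(dy)\to0,\qquad \nu(\text{large})\le e^{-u^2/3}. \tag{5.12}$$
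In particular $V\to0$, so (5.9) and (5.11) hold. It remains to bound $M(X)$ from above.

**Step 1: jumps that are not large.** Let $X^\flat$ be the field in which each large $\xi_k$ is replaced by $\zeta_k+\mu$. Let $U^\flat$ be $U$ without the large jumps. Then $|X^\flat-Z|\le U^\flat+o(1/u)$.

Put $F(a)=\bar\Phi(u-a)/\bar\Phi(u)$, which is convex on $[0,u]$. By log-concavity of $\bar\Phi$, for $a,b\ge0$ and $z\le u$,
$$F(a+b)\le F(a)F(b),\qquad \bar\Phi(z-a)\le\bar\Phi(z)F(a).$$
Independence of the sites gives
$$\log EF(U^\flat(t))\le\int_{\text{not large}}\frac1N\sum_k\Big[F\big(|w_k(t)|(|y|+2/u)\big)-1\Big]\nu(dy).$$

We claim that the integrand is at most $CT^d\Pi(|y|)$. Each cube of $\mathcal Q(|y|)$ has side at most $2/u$. Since $m\ge cu$, it contains at most $CNu^{-d}$ of the points $t-v_k$. So the sites with $|w_k(t)|\ge\kappa/2$ contribute at most $Cu^{-d}\Pi(|y|)/\bar\Phi(u)$. By convexity and Lemma 2(a), the other sites contribute at most $CF(\kappa|y|/2)$. The claim now follows from (5.1) and (5.2). Hence
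$$\sup_tEF(U^\flat(t))\to1. \tag{5.13}$$

Conditioning on $U^\flat$ gives $P(|X^\flat(t)|>z)\le C\bar\Phi(z)$ for $0\le z\le u$.

Lemma 3(c) also holds for $X^\flat$. Indeed, on the unit cube centred at $t$, the $C^2$ norm of $X^\flat-Z$ is at most $CU^*(t)+o(1/u)$, where $U^*$ is $U$ with $w_k^*$ in place of $|w_k|$. By (5.12), $Ee^{cuU^*(t)}\le C$ for small $c$.

Combining these two bounds with (5.3), we obtain, for each fixed $c_1$,
$$P\Big(\sup_Q|X^\flat|>z-c_1/z\Big)\le C\bar\Phi(z) \tag{5.14}$$
whenever $1\le z\le u$ and $Q$ has side at most $1/z$. The same bound holds for $Z$.

Now fix $x$ and $\delta>0$, and take a grid of mesh about $a/u$ that subdivides $[0,T]^d$. If $a$ is small, then with probability tending to one $M(X^\flat)$ exceeds its grid maximum by at most $\delta/u$. At a grid point,
$$P\Big(|X^\flat(t)|>u+\tfrac{x+2\delta}u,\ |Z(t)|\le u+\tfrac xu\Big)\le C\bar\Phi(u)\,E\big[F(U^\flat(t));\,U^\flat(t)>\delta/u\big].$$
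The right side is $o(\bar\Phi(u))$, by (5.13) and because $F(\delta/u)\ge e^{\delta/2}$. There are $O(T^du^d)$ grid points, and $\delta$ is arbitrary. Therefore
$$\limsup P(M(X^\flat)>u+x/u)\le1-\exp(-2e^{-x}).$$

**Step 2: large jumps.** Only sites within distance $R$ of $[0,T]^d$ matter. Among them, the expected number of pairs of large jumps within distance $2R$ of each other is at most $CT^dR^de^{-2u^2/3}\to0$. So we may assume that each $t$ is influenced by at most one large jump.

Suppose there is a large jump $y$ at $k$. Given this, $X^\flat$ has its law conditional on $B_k=0$, so (5.14) remains valid. We claim that
$$\sup_{|t-v_k|\le R}\big\{|X^\flat(t)|+(|y|+1/u)|w_k(t)|\big\}>u+x/u \tag{5.15}$$
has conditional probability at most $C\Pi(|y|)$.

This is trivial if $z=z(|y|)=1$. Otherwise $1<z\le u/2$. By (5.14), a cube $v_k+Q$ with $Q\in\mathcal Q(|y|)$ contributes at most $C\bar\Phi(\min\{u-|y|\kappa_Q,\,2z\})$. These terms sum to at most
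$$C\Pi(|y|)+Cz^d\bar\Phi(2z)\le C\Pi(|y|).$$
Off these cubes, $u-|y||w_k(t)|\ge z+u/4$. So the rest of the ball contributes at most $C(Ru)^d\bar\Phi(z+u/4)\le\Pi(|y|)$. This proves the claim.

Summing over $k$, the probability that (5.15) occurs for some large jump is at most $CJ_n\to0$. Together with Step 1, (5.9) and (5.11), this proves (G). ∎

### 5.3. Proof of Theorem 1(b)

Assume (G) and apply Lemma 1. Replacing $H_n$ by $-H_n$ if necessary, we may assume that $H$ takes a positive value.

Removing the jumps lowers the variance, which accounts for the term $-s^2V/2$ in (5.10). The next lemma shows that the jumps return far more than this. Let $V_\pm=u^2\int_{\pm y>0}y^2\,\nu(dy)$, so that $V_++V_-=V$.

**Lemma 6.** *Assume (G) and take $A=A_n$. There is a constant $C$ such that, for every fixed $L>0$,*
$$\tfrac12u^2-I(\pm u)+LV_\pm\le C+o(V).$$

**Step 1: conditions (C1) and (C2).** Take $A=A_n$. We first show that
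$$e(\pm s_\pm)\ge\pm\Gamma_3+c\Gamma_4-V-o(|\Gamma_3|)-o(1). \tag{5.16}$$
We have $\Delta(\pm s_\pm)\ge c\Gamma_4$, so only the term of order $u^4/N$ in (5.10) needs attention.

- In case (i), this term tends to zero.
- In case (ii), note that $\sqrt N\zeta\to\varepsilon$ in law. Fatou's lemma gives
$$\liminf Nu^{-4}\Delta(\pm s_\pm)\ge\tfrac1{24}E\varepsilon^4\int H^4>\tfrac18\int H^4 .$$
So a fixed fraction of $\Delta$ survives the subtraction.
- In case (iii), $|\Gamma_3|\asymp u^3/\sqrt N$, so $u^4/N=o(|\Gamma_3|)$.

This proves (5.16). Combining it with (5.7) and Lemma 6 gives
$$\pm\Gamma_3+LV_\pm\le C+2V+o(|\Gamma_3|).$$
Adding the two inequalities, and also using the one with the sign of $\Gamma_3$, we get
$$(L-4)V\le2C+o(|\Gamma_3|),\qquad |\Gamma_3|\le C+2V+o(|\Gamma_3|).$$
The choice $L=5$ shows that $V$ and $\Gamma_3$ are bounded. Letting $L\to\infty$ then gives $V\to0$.

Now (5.9), (G) and Lemma 4 imply $b_n\le u+o(1/u)$. So the left side of (5.6) is at most $1+o(1)$. By (5.7) and (5.16),
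$$e^{c\Gamma_4}\cosh\Gamma_3\le1+o(1),$$
and hence $\Gamma_3\to0$ and $\Gamma_4\to0$.

Lemma 5 now gives (C2) and $NE[|u\xi|^3;\,1<|u\xi|\le A_n]\to0$. The latter allows us to lower the truncation level to $1/u$. It yields (C1), and it shows that $V\to0$ for $A=1$ as well.

**Step 2: condition (C3).** Take $A=1$, so that (5.9) and (5.11) hold and $\nu(\mathbb R)\to0$. The bound (5.14) for $Z$ follows from (5.11), (5.3) and Lemma 3(c). Suppose that $J_n\ge c$ along a subsequence. We show that the jumps then create additional exceedances of $u$.

Mark each site independently with probability $\vartheta=\vartheta_n$. For $Q\in\mathcal Q(|y|)$, let $v_Q$ maximize $|H_n|$ on $Q$, and put
$$\beta_Q=\max(1,u-|y|\kappa_Q)+(2\kappa+2)/u .$$
All points $v_Q$ lie in a ball about the origin of fixed radius $\rho$.

Consider the sites $k$ for which the ball of radius $\rho$ about $v_k$ lies in $[0,T]^d$. Let $E_k$ be the event that $k$ is marked, carries a jump $y$, and satisfies
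$$\operatorname{sign}\big(yH_n(v_Q)\big)\,Z(v_k+v_Q)>\beta_Q\quad\text{for some }Q\in\mathcal Q(|y|).$$

Given $y$, the probabilities of the events in this union sum to $\asymp\Pi(|y|)$. With $z=z(|y|)$, we also have
$$\sum_{Q'}\exp\{-cz^2(|v_Q-v_{Q'}|\wedge1)^2\}\le C .$$
So Lemma 3(b) and the second moment inequality show that the union has probability $\asymp\Pi(|y|)$. Thus $\sum_kP(E_k)\asymp\vartheta J_n$. Choose $\vartheta$ so that $\sum_kP(E_k)=\delta$, a small constant in $(0,e^{-2})$. Then $\vartheta J_n\le C$.

We now discard four parts of each $E_k$. In each case, the discarded probabilities sum over $k$ to $o(1)$.

1. *The part where $M(X)\le u$.* Given $E_k$, the other jumps have their usual law and are independent of $Z$. Their contribution to (5.8) at the first successful point $v_k+v_Q$ is therefore $o_P(1/u)$. The margin in $\beta_Q$ then gives $|X|>u$ at that point, with conditional probability $1-o(1)$.

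2. *The part where $|Z(t)|>u$ for some $|t-v_k|\le\rho+2$.* This event is independent of $B_k$. It has probability $O(T^{-d})$ by (5.14) and (5.1). The sum over $k$ is $O(\nu(\mathbb R))$.

3. *The part where $|Z(t)|>(1-\eta)u$ for some $\rho+2\le|t-v_k|\le5R$.* Here $\eta$ is a small constant. Use a grid of mesh $1/u$. Outside an event of probability $CR^de^{-u^2}$, independent of $B_k$, some grid point then has $|Z|>(1-2\eta)u$. By Lemma 3(b), its joint probability with the event indexed by $Q$ is at most $C\bar\Phi(\beta_Q)e^{(\eta-c)u^2}$. There are $O((Ru)^d)$ grid points, so any $\eta<c$ suffices.

4. *The part where $E_j$ occurs for some $j\ne k$ with $|v_j-v_k|\le4R$.* Given $E_k$, a further jump within distance $2\rho+2$ has probability $O(\nu(\mathbb R))$. At larger distances, once part 3 is discarded, $E_j$ requires a marked jump with $\kappa|y|>\eta u$. By (5.2), such a jump has conditional probability at most
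$$CR^d\,\vartheta\,\nu(\kappa|y|>\eta u)\le\frac{CR^d}{T^d\,\bar\Phi((1-\eta)u)}\to0 .$$

Next consider the event that $|Z|\le u$ on $[0,T]^d\cap\{|t-v_k|>3R\}$ and that no $E_j$ with $|v_j-v_k|>4R$ occurs. It is independent of $E_k$ and has probability at least $P(M(Z)\le u)-\delta$. Intersecting it with what remains of $E_k$ gives events that are disjoint for different $k$. Therefore
$$P\big(M(X)>u,\ M(Z)\le u\big)\ge\delta(e^{-2}-\delta)-o(1).$$
On the other hand, (5.9) and (5.11) give $P(M(X)>u,\,M(Z)>u)\to1-e^{-2}$. The sum of these two probabilities is eventually larger than $1-e^{-2}+c$, which contradicts (G). ∎

### 5.4. Proofs of Corollaries 1 and 2

Condition (1.2) is equivalent to
$$N^{r/2-1}u^r\ge cT^d. \tag{5.17}$$
Assume (5.17). Then $N\ge T^c$, so $m/u\to\infty$. With $r'=\min(r,3)$, the quantities in (C1) and (C2) are $O(NE|u\xi|^{r'})=o(1)$.

By (5.2), the large jumps contribute to $J_n$ at most
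$$CNT^dP(\kappa|\xi|>u/2)=o\big(NT^d(u\sqrt N)^{-r}\big)=o(1).$$
The other jumps contribute at most
$$Cu^d\bar\Phi(u/2)\,NT^dP(|u\xi|>1)\le Cu^{d+2r}\bar\Phi(u/2)\to0 .$$
So Theorem 1(a) gives (G).

If (5.17) fails, choose a subsequence along which $N^{r/2-1}u^rT^{-d}$ has a small finite sum. For each of its terms, give $\varepsilon$ symmetric atoms at $\pm2C_0u\sqrt N$ of total mass $1/(NT^d)$. Place the remaining mass on two symmetric points so that the variance is one. This law has a finite $r$th moment and violates (5.4). Hence (G) fails, and Corollary 1 follows.

In Corollary 2, the condition $\sigma_nu=O(1)$ gives $N\ge cT^{2\beta}$. This implies (5.17) with $r=2+d/\beta$. The coverage statement follows from (G) and the bias condition. ∎

### 5.5. Proofs of Theorem 2 and Proposition 1

**Proof of Theorem 2.** The variable $\xi$ is regular because $u/\sqrt N\to0$. Cutting off the kernel changes $\Lambda_n$ by $o(1)$ on $[-Cu,Cu]$. So part (a) follows from Lemmas 1 and 4.

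For part (b), note first that $p$ is finite. Otherwise all even cumulants of order at least four vanish. The difference of two independent copies of $\varepsilon$ is then Gaussian, and so is $\varepsilon$ by Cramér's decomposition theorem.

Taylor's formula gives
$$e(s)=\sum_{j=3}^p\frac{k_j}{j!}(su)^jN^{1-j/2}\int H_n^j+o(u^pN^{1-p/2})+o(1).$$
The terms with $j<p$ are $o(1)$, because $k_j\int H_n^j=O(u^{-2})$ and $u^jN^{1-j/2}=o(u^2)$. By (5.7), there is a constant $c_p\ne0$ such that
$$\tfrac12u^2-I(\pm u)=\big((\pm1)^pc_p+o(1)\big)u^pN^{1-p/2}+o(1).$$
So (5.6) holds if and only if $u^pN^{1-p/2}\to0$. ∎

**Proof of Proposition 1.** Put
$$g_j(s)=\int\Big(\cosh(sjH)-1-\tfrac12s^2j^2H^2\Big),$$
and define $c_j$ by $c_jg_j(1)=\frac1{24}\int H^4$. Then $c_j\le Ce^{-cj}$.

Choose a rapidly increasing sequence $n_j$. For $j\ge j_0$, give $\varepsilon$ symmetric atoms at $\pm j\sqrt N/u$ of total mass $c_j/N$, where $N$ and $u$ are evaluated at $n_j$. If $j_0$ is large, these atoms contribute little to the mass and to the second and fourth moments. Place the remaining mass symmetrically on three points so that $E\varepsilon^2=1$ and $E\varepsilon^4=2$.

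Let $n_j$ grow so fast that $u_{n_j}\ge e^{j^2}$ and that the following hold at $n=n_j$:

- the atoms of index greater than $j$ lie beyond $C_0u\sqrt N$, and (5.4) holds;
- the conditioned law of Lemma 1 is regular;
- the expansion in the proof of Lemma 5 gives, uniformly for $|s|\le2$,
$$e(s)=-\frac{s^4}{24}\int H^4+c_jg_j(s)+o(1).$$

Then $e(\pm1)\to0$. By (5.7), $|s_\pm-1|\le Ce^{Cj}/u$, so $e(\pm s_\pm)\to0$ as well. Hence (5.6) and (G) hold along $n_j$.

Condition (C2) fails because $u^4/N\to1$. Finally,
$$J_{n_j}\ge c_jT^d\Pi(j/u)\ge c\,c_j\int_{|H_n|\ge\kappa/2}e^{j|H_n|}\ge c\,c_jg_j(1),$$
and the right side is a positive constant. ∎

## 6. Proofs of the auxiliary results

We use three known results.

- **Lévy's inequality** [11]. For independent symmetric Banach-valued $V_k$, $P(\max_k\|V_k\|>y)\le2P(\|\sum_kV_k\|>y)$.
- **The Berry–Esseen bound** [3]. Consider independent centred vectors in a fixed dimension, whose sum has covariance eigenvalues bounded away from zero. The error of the normal approximation on convex sets is at most $C$ times the sum of the third absolute moments.
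- **The Chen–Stein bound** [1]. Suppose each event $A_i$ is independent of the family $\{A_j:j\notin\mathcal N_i\}$, where $i\in\mathcal N_i$. Then
$$\Big|P\Big(\bigcap_iA_i^c\Big)-e^{-\sum_iP(A_i)}\Big|\le\sum_i\sum_{j\in\mathcal N_i}P(A_i)P(A_j)+\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}P(A_i\cap A_j).$$

### 6.1. Proof of Lemma 1

Condition (C3) implies (5.4) because $\Pi(y)\ge1/2$ for $\kappa y\ge u$.

If (G) holds, then $P(M_n>2u)\to0$. Let $\tilde\xi_k$ be independent copies of the $\xi_k$, and apply Lévy's inequality to $(\xi_k-\tilde\xi_k)H_n(\cdot-v_k)$ in $C([0,T]^d)$. For $(1+o(1))NT^d$ sites, the norm of $H_n(\cdot-v_k)$ equals $\kappa$. Hence $NT^dP(\kappa|\xi-\tilde\xi|>4u)\to0$, which gives (5.4).

Let $X^{\rm far}$ be the contribution of the sites with $v_k\notin[-T,2T]^d$. Sobolev's inequality on unit cubes and Assumption K give
$$EM(X^{\rm far})^2\le C\sum_{|\alpha|\le d}\int_{[0,T]^d}E|\partial^\alpha X^{\rm far}|^2\le CT^{d-\gamma}=o(u^{-2}).$$
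Only $O(NT^d)$ sites remain. By (5.4), conditioning them changes their joint law by $o(1)$ in total variation.

Let $\mathcal E=\{|\xi|>C_0u\}$. The Cauchy–Schwarz inequality gives $N|E[\xi;\mathcal E]|\le(NP(\mathcal E))^{1/2}\le T^{-d/2}$. By Assumption E,
$$E[\varepsilon^2;\mathcal E]\le T^{d/2}P(\mathcal E)+E\big[\varepsilon^2;|\varepsilon|>T^{d/4}\big]=o(1/\log T).$$
This proves (5.5).

Let $\tilde X$ be the centred field with kernel $H_n(1-\chi(\cdot/R))$. This kernel and its derivatives are $O(R^{-\gamma/2})$ in $L^2$ and in $L^\infty$. Both under (5.5) and for regular $\xi$,
$$N\log Ee^{\theta(\xi-E\xi)}\le C\theta^2\qquad(|\theta|\le1/u).$$
On a unit cube $Q$ we have $\sup_Q|\tilde X|\le C\sum_{|\alpha|\le d}\int_Q|\partial^\alpha\tilde X|$. Jensen's inequality therefore gives
$$E\exp\Big(cR^{\gamma/2}u^{-1}\sup_Q|\tilde X|\Big)\le C .$$
A union bound over $O(T^d)$ cubes yields $M(\tilde X)=O_P(u^3R^{-\gamma/2})=o_P(1/u)$. The mean that was removed is $O(T^{-d/2})$.

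The cut-off leaves $\Pi$ unchanged and alters $\int H_n^3$ by $O(u^{-10})$. Since $\Pi\le C$, conditions (C1)–(C3) are unaffected. ∎

### 6.2. Proof of Lemma 2

By Sobolev's inequality, the local suprema of $H_n$ and of its derivatives are square integrable against $(1+|v|)^\gamma$, uniformly in $n$. They are therefore bounded and integrable. This gives the first part of (a).

For smooth $g$ with compact support, Poisson summation gives
$$\Big|\frac1N\sum_kg(t-v_k)-\int g\Big|\le Cm^{-d-1}\max_{|\alpha|=d+1}\|\partial^\alpha g\|_1. \tag{6.1}$$
So the Gram matrix of $w(t)$ and $\nabla w(t)$ tends to $\operatorname{diag}(1,\Sigma)$, which is positive definite. This completes (a). With Taylor's formula, it also proves (b) for $|s-t|\le\delta_0$, where $\delta_0$ is a small constant.

The autocorrelation of $H$ is continuous, vanishes at infinity, and has modulus less than one away from the origin. Together with (6.1), this proves (b) for $|s-t|>\delta_0$.

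For $|\theta|\le Cu$, regularity and Taylor's formula give
$$Ee^{\theta\zeta}=1+O(u^2/N),\qquad E\zeta e^{\theta\zeta}=O(u/N),\qquad NE\zeta^2e^{\theta\zeta}\to1,$$
and $NE|\zeta|^ie^{\theta\zeta}=o(u^{2-i})$ for $i\ge3$. These bounds prove (c). They also show that $N|\ell^{(i)}(\theta)|\le C_iu^{2-i}$ for all $i\ge0$.

The derivatives of $g=N\ell(\theta H_n)$ thus have $L^1$ norm $O(u^2)$. Since $u^2m^{-d-1}\to0$, applying (6.1) to $g$ and to $\nabla g$ proves (d). ∎

### 6.3. Proof of Lemma 3

Write $\mathcal K(w)=\sum_k\ell(w_k)$, and let $P_\theta$ have density proportional to $e^{\theta S_w}$. For $0<\theta\le Cu$,
$$P(S_w>z)=e^{-\theta z+\mathcal K(\theta w)}\int_0^\infty e^{-y}P_\theta(0<S_w-z\le y/\theta)\,dy. \tag{6.2}$$
By Lemma 2(c), the variance of $S_w$ under $P_\theta$ is $\sim\|w\|^2$, and the Berry–Esseen error is $o(1/u)$.

Choose $\theta$ with $E_\theta S_w=z$, so that $\theta\sim z/\|w\|^2$. The integral is then $\asymp(1+z)^{-1}$, which proves (a); the case $z=0$ is the central limit theorem. For arbitrary $z$ and $1\le\theta\le Cu$, the integral is at most $C/\theta$.

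For (b), let $\theta,\theta'$ be the tilts belonging to $z,z'$. Put
$$g=\tfrac12(\theta w+\theta'w'),\qquad \delta=\|\theta w-\theta'w'\|,\qquad \bar z=z\vee z' .$$
The joint event implies $S_g>(\theta z+\theta'z')/2$. Since $N\ell''\to1$,
$$\mathcal K(g)\le\tfrac12\{\mathcal K(\theta w)+\mathcal K(\theta'w')\}-\delta^2/10 .$$
Moreover $\|g\|+\delta\ge c\bar z$.

If $\|g\|\ge c\bar z/2$, apply (6.2) to the weights $g/\bar z$ with tilt $\bar z$. Otherwise $\delta\ge c\bar z/2$, and we apply Chernoff's bound. In both cases the joint probability is at most
$$C\bar z^{-1}\exp\big\{-\tfrac12I_w(z)-\tfrac12I_{w'}(z')-\delta^2/20\big\}.$$
Together with (a), this gives (b).

For (c), we have $\log Ee^{\theta\partial^\alpha Z(t)}\le C\theta^2$ for $|\theta|\le2u$ and $|\alpha|\le d+2$. Sobolev's and Jensen's inequalities give $Ee^{cz\|Z\|_{C^2(Q)}}\le2e^{Cz^2}$. Markov's inequality completes the proof. ∎

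### 6.4. Proof of Lemma 4

Fix $x$, $a>0$ and $D>0$, and put $b=b_n+x/u$. Let $\mathcal L$ be a grid of mesh $(a+o(1))/u$ that subdivides $[0,T]^d$. By (5.3) and Lemma 3(c), with probability tending to one,
$$0\le M(Z)-\max_{\mathcal L}|Z|\le Ca^2/u. \tag{6.3}$$

Fix an ordering of $\mathcal L$. For $t\in\mathcal L$ and $\epsilon=\pm1$, let $A_{t,\epsilon}$ be the event that $\epsilon Z(t)>b$ and that $t$ is the first maximizer of $\epsilon Z$ among the grid points within distance $D/u$ of $t$. Then $\max_{\mathcal L}|Z|>b$ if and only if some $A_{t,\epsilon}$ occurs.

Let $t$ be farther than $D/u$ from the boundary. Tilt by $e^{\theta Z(t)}$ so that $E_\theta Z(t)=b$; then $\theta\sim u$. By Lemma 2, the vector $(Z(t),\nabla Z(t))$ has mean $(b,o(1))$ and covariance tending to $\operatorname{diag}(1,\Sigma)$. Its Berry–Esseen error is $o(1/u)$.

For bounded $s$, the variable
$$u\{Z(t+s/u)-Z(t)\}-s\cdot\nabla Z(t)$$
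has variance $O(u^{-2})$. Its mean is
$$\tfrac12\int H\,s^\top(\nabla^2H)s+o(1)=-\tfrac12s^\top\Sigma s+o(1).$$
By Chebyshev's inequality, it is within any fixed distance of this value except with probability $O(u^{-2})=o(1/u)$. Consequently, for fixed $y>0$,
$$P_\theta\big(A_{t,1},\ Z(t)\le b+y/\theta\big)=\frac{y\,(p_{a,D}+o(1))}{u\sqrt{2\pi}},$$
where, with $G\sim N(0,\Sigma)$,
$$p_{a,D}=P\big(s\cdot G\le\tfrac12s^\top\Sigma s\ \text{ for all }s\in a\mathbb Z^d,\ |s|\le D\big).$$
We take $D$ different from the lengths of all vectors in $a\mathbb Z^d$. The left side above is at most $C(1+y)/u$ for all $y$. Integrating as in (6.2), and treating $-Z$ in the same way, we obtain
$$P(A_{t,\epsilon})=\frac{p_{a,D}+o(1)}{u\sqrt{2\pi}}\,e^{-I(\epsilon b)} .$$
Boundary points are negligible by Lemma 3(a). So (4.1) and (5.1) give
$$\sum_{t,\epsilon}P(A_{t,\epsilon})\to2e^{-x}\,\frac{p_{a,D}}{a^dc_\Sigma}.$$

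Apply the Chen–Stein bound with neighbourhoods of radius $3R$. Its first sum is $O(R^dT^{-d})$. Two events of the same sign at distance at most $D/u$ are disjoint. By Lemma 3(b), the second sum is therefore at most
$$C_a\sum_{s\in a\mathbb Z^d,\ |s|>D}e^{-c|s|^2}+o(1).$$

Let $D\to\infty$. Then $p_{a,D}\to P(\Sigma^{-1}G\in a\mathcal V)$, where $\mathcal V$ is the Voronoi cell of $\mathbb Z^d$ for the norm defined by $\Sigma$. This cell has volume one, and the density of $\Sigma^{-1}G$ at the origin is $c_\Sigma$. Hence $P(\Sigma^{-1}G\in a\mathcal V)\sim a^dc_\Sigma$ as $a\to0$. With (6.3), this proves the lemma. ∎

### 6.5. Proof of Lemma 5

Since $|u\zeta|\le2A$,
$$uNE|\zeta|^3e^{Cu|\zeta|}\le C'Ae^{2CA}\omega_n\to0 .$$
Let $q=P(B=1)$, so that $q\le V/N$. By (5.5),
$$u^2(NE\zeta^2-1)=\frac{u^2NE\xi^2-V}{1-q}-u^2-u^2N\mu^2=-V+o(V)+o(1).$$
As $V=o(u^2)$, the variable $\zeta$ is regular.

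Uniformly for $|\theta|\le Cu$, we have $NE[e^{\theta\zeta}-1]=(1+o(1))\theta^2/2$. Expanding the logarithm gives
$$N\ell(\theta)=\frac{\theta^2}2NE\zeta^2+\frac{\theta^3}6NE\zeta^3+NEe_4(\theta\zeta)-(1+o(1))\frac{\theta^4}{8N}.$$
Put $\theta=suH_n(v)$ and integrate over $v$. This proves (5.10).

If $V\to0$, then $uN\mu\to0$. The last assertions follow from
$$E(\zeta+\mu)^3=E\zeta^3+3\mu E\zeta^2+\mu^3\qquad\text{and}\qquad \varphi(a+b)\le16\{\varphi(a)+\varphi(b)\}.\quad∎$$

### 6.6. Proof of Lemma 6

We treat the upper sign. The lower sign follows on replacing $\xi$ by $-\xi$.

Put $y_k=E[\xi_k\mid\mathcal G]$. This equals $\xi_k$ at a jump and $\mu$ elsewhere. With $W(t)=\sum_kw_k(t)y_k$,
$$X(t)=\sum_k(1-B_k)w_k(t)\zeta_k+W(t).$$
For a small constant $c_0$, define
$$\Theta(t)=W(t)^2+\frac{u^2}N\sum_kB_kw_k^*(t)^2,\qquad \Omega_t=\{\Theta(t)\le c_0u^2\},\qquad E_t=\Omega_t\cap\{X(t)>u\}.$$

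**An upper bound.** On $\Omega_t$, the weights $(1-B_k)w_k(t)$ are admissible and $u-W(t)\in[u/2,2u]$.

On $\Omega_s\cap\Omega_t$, the jump sites carry a part of $w(s)-\lambda w(t)$ whose norm is at most $C\sqrt{c_0}\,(|s-t|\wedge1+|1-\lambda|)$. So Lemma 2(b) survives their removal. Apply Lemma 3(b) conditionally on $\mathcal G$ and take expectations:
$$P(E_s\cap E_t)\le C\{P(E_s)+P(E_t)\}\exp\{-cu^2(|s-t|\wedge1)^2\}.$$
The events $E_s$ and $E_t$ are independent if $|s-t|>3R$.

Let $\mathcal N$ count the points $t\in u^{-1}\mathbb Z^d\cap[0,T]^d$ at which $E_t$ occurs. The preceding bounds give $\operatorname{Var}\mathcal N\le CE\mathcal N$. Hence
$$P(M(X)\le u)\le P(\mathcal N=0)\le C/E\mathcal N .$$
By (G) and (5.1), there is therefore a point $t$ with
$$P(E_t)\le C\bar\Phi(u). \tag{6.4}$$

**A lower bound.** Fix this $t$ and omit it from the notation. For $|\theta|\le Cu$, removing the jump sites lowers $\sum_k\ell(\theta w_k)$ by at most $C\Theta$. Also $I_{w}''\le2$ on $[0,2u]$, and $\theta_0:=I_w'(u)\sim u$. By Lemma 3(a) and Lemma 2(d), on $\Omega$,
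$$P(X>u\mid\mathcal G)\ge cu^{-1}e^{-I(u)}e^{\Xi},\qquad \Xi=\theta_0W-C_2\Theta .$$
Take $C_2$ so large that $\Xi\le-u^2$ off $\Omega$. Then
$$P(E_t)\ge cu^{-1}e^{-I(u)}\big(Ee^\Xi-e^{-u^2}\big). \tag{6.5}$$

For any law $\tilde P$ of the $y_k$, Jensen's inequality gives $\log Ee^\Xi\ge\tilde E\Xi-\operatorname{KL}(\tilde P\|P)$. We choose $\tilde P$ as follows.

Let $\eta>0$ be small enough that $5C_2C_0\eta\le1/2$ and that $\eta\le H_n\le2\eta$ on some fixed ball $S$. For a constant $L'$, put $g(y)=L'uy\,1\{y>\tau\}$. At the $(|S|+o(1))N$ sites with $t-v_k\in S$, give $y_k$ the density $(1+g)/E(1+g)$. Leave the other sites unchanged.

We have $Eg\le L'V/N\to0$, and $NEy_k^2=o(1)$. Using $|y|\le C_0u$ and $V=o(u^2)$, we find
$$\theta_0\tilde EW\ge\eta|S|L'V_+-o(V)-o(1),\qquad (\tilde EW)^2=o(V)+o(1),$$
$$\widetilde{\operatorname{Var}}\,W\le5\eta^2|S|L'u\int_{y>0}y^3\,\nu(dy)+o(1)\le5\eta^2|S|L'C_0V_++o(1).$$
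The second term of $\Theta$ has $\tilde P$-mean $O(u^2V/N)=o(V)$. Finally, every jump satisfies $u|y|\ge A_n\to\infty$, so
$$\operatorname{KL}(\tilde P\|P)\le CN\cdot E\big[(1+g)\log(1+g)\big]=C\int(1+g)\log(1+g)\,d\nu=o(V).$$
Combining these bounds gives
$$\log Ee^\Xi\ge\tfrac12\eta|S|L'V_+-o(V)-o(1).$$

The right side is at least $-o(u^2)$, so the term $e^{-u^2}$ in (6.5) is negligible. Take $L'=2L/(\eta|S|)$ and compare (6.5) with (6.4). The constants in these two inequalities do not depend on $L$, which proves the lemma. ∎
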